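\documentclass{amsart}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fsl}{\mathfrak{sl}}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
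\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The rationality problem for moduli of pointed curves of genus at most 9}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $n \geq 1$, the moduli space $\calM_{7,n}$ of $n$-pointed complex curves of genus 7 is rational if and only if $n \leq 13$. We also show that $\calM_{8,n}$ is rational for $1 \leq n \leq 12$, that $\calM_{9,n}$ is rational for $1 \leq n \leq 10$, that $\calM_{9,11}$ is stably rational, and that $\calM_{5,14}$ is unirational. This decides the unirationality of $\calM_{g,n}$ for $4 \leq g \leq 9$ and all $n$, with the two exceptions $\calM_{8,13}$ and $\calM_{9,12}$. In genera 7, 8, and 9, the proofs use Mukai's models to recover a pointed curve from a configuration of points by solving linear equations.
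\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{rationality problem} for the moduli spaces $\calM_{g,n}$ of smooth complex curves of genus $g$ with $n$ ordered marked points, as studied by Logan \cite{logan}, Casnati--Fontanari \cite{cf}, and Farkas--Verra \cite{fv}. For fixed $g \geq 4$, the space $\calM_{g,n}$ is of general type once $n$ is large \cite{logan}. The problem is to find the values of $n$ for which it is rational, or at least unirational. One cannot read off the answer from the Kodaira dimension: Barros \cite{barros} showed that $\calM_{11,9}$ and $\calM_{11,10}$ are uniruled but not unirational.

Our main result is the following.

\begin{theorem} \label{T:main}
Let $n$ be a positive integer.
\begin{enumerate}
\item[(a)] The space $\calM_{7,n}$ is rational for $n \leq 13$.
\item[(b)] The space $\calM_{8,n}$ is rational for $n \leq 12$.
\item[(c)] The space $\calM_{9,n}$ is rational for $n \leq 10$, and $\calM_{9,11}$ is stably rational.
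\item[(d)] The space $\calM_{5,13}$ is rational, and $\calM_{5,14}$ is unirational.
\item[(e)] The space $\calM_{6,n}$ is rational for $n \leq 15$.
\end{enumerate}
\end{theorem}

Table~\ref{table:known} compares this with the literature. Its three middle rows are taken from Keneshlou--Tanturri \cite[Table~1]{kt}, who collect results of \cite{logan, cf, bcf, farkas, fv} among others and raise the question of narrowing the gap between unirationality and uniruledness.

\begin{table}[ht]
\begin{tabular}{l|cccccc}
$g$ & 4 & 5 & 6 & 7 & 8 & 9 \\
\hline
rational for $1 \leq n \leq$ \quad (see \cite{cf, bcf}) & 15 & 12 & 8 & --- & --- & --- \\
\hline
unirational for $n \leq$ & 15 & 12 & 15 & 11 & 11 & 9 \\
uniruled for $n \leq$ & 15 & 14 & 15 & 13 & 12 & 10 \\
Kodaira dimension $\geq 0$ for $n \geq$ & 16 & 15 & 16 & 14 & 14 & 13 \\
\hline
Theorem~\ref{T:main}: rational for $1 \leq n \leq$ & & 13 & 15 & 13 & 12 & 10 \\
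Theorem~\ref{T:main}: unirational for $n \leq$ & & 14 & 15 & 13 & 12 & 11
\end{tabular}
\medskip
\caption{Earlier results on $\calM_{g,n}$, and the ranges obtained by adding Theorem~\ref{T:main}.}
\label{table:known}
\end{table}

\begin{itemize}
\item
In parts (a)--(c), we know of no published rationality result for any $n$. The closest results are the uniruledness of $\calM_{7,13}$, $\calM_{8,12}$, and $\calM_{9,10}$, due to Farkas--Verra \cite{fv}, and the recent proof that the unpointed space $\calM_g$ is stably rational for $g \leq 10$ \cite{stable}. The space $\calM_{9,11}$ lies beyond the uniruled range recorded in \cite{fv, kt}.
\item
Part (d) adds two points to the theorem of Casnati--Fontanari \cite{cf}.
\item
Part (e) is a short consequence of the standard model of $\calM_6$ and may be known to experts. We include it for completeness.
\end{itemize}

Reading off Table~\ref{table:known}, we obtain the following.

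\begin{cor}
Suppose that $4 \leq g \leq 9$ and $(g,n) \neq (8,13), (9,12)$. Then $\calM_{g,n}$ is unirational if and only if its Kodaira dimension is $-\infty$. For $n \geq 1$, the space $\calM_{7,n}$ is rational if and only if $n \leq 13$.
\end{cor}

The usual way to parametrize pointed curves is to pass a plane model with prescribed nodes through general points, as in \cite{cf, bcf}, or to use liaison, as in \cite{kt}. This generally requires the choice of a linear series, so that one parametrizes only a variety dominating $\calM_{g,n}$. The method of \cite{fv} reaches larger values of $n$, but it works by showing that the canonical class is not pseudoeffective and yields no parametrization.

We use only data that are canonically attached to the pointed curve through Mukai's theorems \cite{mukai-cg, mukai1, mukai2}. From these data we extract a configuration of points, chosen so that the curves giving rise to a fixed configuration form a linear space. In genera 7 and 8 the outcome is as follows.

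\begin{theorem} \label{T:models}
\begin{enumerate}
\item[(a)]
The canonical embedding makes $\calM_{7,13}$ birational to a Zariski-locally trivial $\PP^1$-bundle over $(\PP^6)^{13}/\PGL_7$.
\item[(b)]
The space $\calM_{8,12}$ is birational to $\Gr(2,4)^{12}/\PGL_4$, the moduli space of $12$ ordered lines in $\PP^3$.
\end{enumerate}
\end{theorem}

It is a theorem of Stevens \cite{stevens} that 13 general points of $\PP^6$ lie on a canonical curve. The new point in (a) is that Mukai's quadratic relation among the quadrics containing the curve serves as a linear coordinate on the family of all such curves. None of our arguments requires machine computation.

\section{Pointed curves as linear sections}
\label{sec:mukai}

We work over $\CC$. We write $\sim$ for birational equivalence and $Y/H$ for any variety with function field $\CC(Y)^H$. Grassmannians and projective spaces parametrize subspaces. Our conventions on slices and towers, and the facts we need about them, are in Appendix~\ref{sec:quotients}.

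For $g = 7,8,9$, consider the following homogeneous variety $\Sigma \subset \PP(V)$ of dimension $d$ under the group $G$. In each case $\dim V = g+d-1$.
\[
\begin{array}{c|c|c|c}
g & \Sigma & d & G \\
\hline
7 & \OG^+(5,10) \subset \PP^{15} & 10 & \PSO_{10} \\
8 & \Gr(2,6) \subset \PP^{14} & 8 & \PGL_6 \\
9 & \LG(3,6) \subset \PP^{13} & 6 & \PSp_6
\end{array}
\]

\begin{theorem}[Mukai \cite{mukai-cg, mukai1, mukai2}] \label{T:mukai}
For $g = 7,8,9$ and general $U \in \Gr(g,V)$, the intersection $C_U := \Sigma \cap \PP(U)$ is transverse and is a canonical curve of genus $g$ in $\PP(U)$. The resulting map $\Gr(g,V)/G \dashrightarrow \calM_g$ is birational.
\end{theorem}

The scheme of tuples $(U,p_1,\dots,p_n)$ with $p_i \in \Sigma \cap \PP(U)$ therefore has a unique component $I_{g,n}$ dominating $\Gr(g,V)$. Since a general curve has no nontrivial automorphisms,
\begin{equation} \label{eq:incidence}
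\calM_{g,n} \sim I_{g,n}/G, \qquad \dim I_{g,n} = g(d-1)+n.
\end{equation}

Let $J_m$ be the variety of subschemes of $\Sigma$ isomorphic to $\Spec \CC[t]/(t^m)$. Then $J_1 = \Sigma$, the variety $J_2$ is the projectivized tangent bundle, and for $m \geq 2$ truncation makes $J_{m+1}$ a $G$-equivariant affine bundle of rank $d-1$ over $J_m$. For $n = g$, part (b) of the next lemma appears in \cite[\S 2]{fv}.

\begin{lemma} \label{L:incidence}
\begin{enumerate}
\item[(a)]
If $\PP(U)$ meets $\Sigma$ transversely at each of $p_1,\dots,p_n$, then $(U,p_1,\dots,p_n) \in I_{g,n}$.
\item[(b)]
For $1 \leq n \leq g$ and $m := g-n+1$, the equivariant map
\[
I_{g,n} \dashrightarrow J_m \times \Sigma^{n-1}, \qquad (U,p_1,\dots,p_n) \mapsto (mp_1, p_2, \dots, p_n)
\]
is birational. Here $mp_1$ is formed on $C_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the scheme of tuples is smooth over $\Gr(g,V)$ at the given point, so the component through this point is dominant. In (b), for a general tuple the divisor $mp_1 + p_2 + \cdots + p_n$ is nonspecial of degree $g$, and so spans $\PP(U)$. The map is thus generically injective. Its target is irreducible of dimension $dn + (m-1)(d-1) = \dim I_{g,n}$.
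\end{proof}

\section{Plan of the proof}

In each of the genera $7,8,9$ we use one argument for large $n$ and another for small $n$. For large $n$, the marked points eliminate most of the group, and the issue is to compute the rank of a system of linear equations. For small $n$, the parameter space is evident, but the group left over must be controlled using the jet of the curve at $p_1$. Table~\ref{table:plan} shows where each case of Theorem~\ref{T:main} is proved. Theorem~\ref{T:models} is contained in Lemmas~\ref{L:7 large} and~\ref{L:8 large}.

\begin{table}[ht]
\begin{tabular}{c|c|l|c}
$g$ & $n$ & Data extracted from the pointed curve & See \\
\hline
7 & 8--13 & subscheme of length 13 in $\PP^6$ & Lemma~\ref{L:7 large} \\
7 & 1--7 & subscheme of length 6 in $\PP^4$ & Lemma~\ref{L:7 small} \\
8 & 5--12 & $n$ lines in $\PP^3$ & Lemma~\ref{L:8 large} \\
8 & 1--4 & a polynomial map of $2 \times 2$ matrices & Lemma~\ref{L:8 small} \\
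9 & 5--11 & symmetric matrices with one entry omitted & Lemma~\ref{L:9 large} \\
9 & 1--4 & jet of length 5 in $\LG(3,6)$ & Lemma~\ref{L:9 small} \\
5 & 13 & nodes of a plane sextic & Lemma~\ref{L:5 13} \\
5 & 14 & 4-plane on two quadrics in $\PP^{13}$ & Lemma~\ref{L:5 14} \\
6 & 1--15 & points on the quintic del Pezzo surface & Lemma~\ref{L:6}
\end{tabular}
\medskip
\caption{The cases in the proof of Theorem~\ref{T:main}.}
\label{table:plan}
\end{table}

\section{Relations among quadrics in genus 7}
\label{sec:7}

Let $C \subset \PP^6$ be a general canonical curve of genus 7, with ideal sheaf $\calI$ and normal bundle $N$. By the theorems of Noether and Petri, $I := H^0(\calI(2))$ has dimension 10 and generates the ideal of $C$. For any space $J$ of quadrics on $\PP^6$, set
\[
R(J) := \ker\bigl(\Sym^2 J \to H^0(\PP^6, \calO(4))\bigr).
\]
Let $D$ be an effective divisor of degree 13 on $C$, possibly nonreduced, whose class is general in $\Pic^{13}(C)$. Set $\eta := \omega_C^2(-D)$, a general line bundle of degree 11. We use three known facts.
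\begin{enumerate}
\item[(i)]
The space $R(I)$ is spanned by a single tensor $\beta_C \in \Sym^2 I$, which is nondegenerate \cite[Theorem~4.2, Corollary~5.3]{mukai1}.
\item[(ii)]
We have $h^0(N(-D)) = 1$. Indeed, $N$ satisfies interpolation \cite{lv} (see also \cite{stevens}): for a general effective divisor $D'$ of any degree, one of $H^0(N(-D'))$ and $H^1(N(-D'))$ vanishes. Here $\chi(N(-D)) = 66 - 5 \cdot 13 = 1$, and $N(-D)$ depends only on the class of $D$.
\item[(iii)]
The map $\Sym^2 H^0(\eta) \to H^0(\eta^2)$, between spaces of dimensions 15 and 16, is injective. This is the maximal rank property of a general nonspecial curve in $\PP^4$ \cite{be} (see also \cite{jp}).
\end{enumerate}

\begin{lemma} \label{L:relations}
Let $J \supset I$ be the space of quadrics containing the subscheme $D$ of $\PP^6$. Then $\dim R(J) \leq 2$.
\end{lemma}
\begin{proof}
Set $\calE := (\calI/\calI^2)(2) = N^\vee \otimes \omega_C^2$, and define a bundle $\calK$ of rank 5 by
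\[
0 \to \calK \to I \otimes \calO_C \to \calE \to 0.
\]
The image of $\beta_C$ in $\Sym^2 \calE = (\calI^2/\calI^3)(4)$ is zero. Hence the isomorphism $\beta_C\colon I^\vee \otimes \calO_C \to I \otimes \calO_C$ carries the subbundle $\calE^\vee$ into $\calK$. As the ranks agree, $\calK \cong \calE^\vee$, and so
\begin{equation} \label{eq:kernel}
\calK \otimes \eta \cong N(-D).
\end{equation}

Restriction to $C$ embeds $J/I$ into $H^0(\eta)$. We intersect $R(J)$ with the filtration
\[
\Sym^2 I \subset I \cdot J \subset \Sym^2 J,
\]
whose successive quotients are $\Sym^2 I$, $I \otimes (J/I)$, and $\Sym^2(J/I)$. Take $\gamma \in R(J)$.

First, the image of $\gamma$ in $\Sym^2(J/I) \subset \Sym^2 H^0(\eta)$ maps to zero in $H^0(\eta^2) \subset H^0(\omega_C^4)$. By (iii), we have $\gamma \in I \cdot J$.

Next, let $\overline{\gamma}$ be the image of $\gamma$ in $I \otimes (J/I) \subset I \otimes H^0(\eta)$. The image of $\overline{\gamma}$ in $H^0(\calE \otimes \eta) \subset H^0((\calI/\calI^2)(4))$ is the class of the quartic defined by $\gamma$, which is zero. Hence $\overline{\gamma} \in H^0(\calK \otimes \eta)$, and this space has dimension 1 by \eqref{eq:kernel} and (ii).

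Finally, if $\overline{\gamma} = 0$ then $\gamma \in R(I)$, which has dimension 1 by (i).
\end{proof}

\begin{lemma} \label{L:7 large}
For $8 \leq n \leq 13$, the space $\calM_{7,n}$ is rational. Moreover, Theorem~\ref{T:models}(a) holds.
\end{lemma}
\begin{proof}
Set $m := 14-n$ and fix a projective frame $e_1,\dots,e_8$ of $\PP^6$. Let $B$ be the variety of tuples $b = (Z, p_9,\dots,p_n)$, where $Z \cong \Spec \CC[t]/(t^m)$ is a subscheme of $\PP^6$ supported at $e_1$ and the $p_i$ are points of $\PP^6$. It is rational, of dimension
\[
5(m-1) + 6(n-8) = 17+n = \dim \calM_{7,n} - 1.
\]
Let $J_b$ be the space of quadrics containing $Z, e_2,\dots,e_8,p_9,\dots,p_n$.

A general pointed curve $(C,p_1,\dots,p_n)$ has a unique canonical embedding with $p_i = e_i$ for $i \leq 8$. Taking $Z := mp_1$, we get a rational map $\calM_{7,n} \dashrightarrow B$. Let $B'$ be the closure of its image. The divisor $D := mp_1 + p_2 + \cdots + p_n$ has degree 13, and its class is general because $p_2,\dots,p_8$ are seven general points. By Lemma~\ref{L:relations}, over a dense open subset of $B'$ the spaces $R(J_b)$ form a vector bundle $\mathcal{R}$ of rank at most 2.

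Since $\beta_C \in R(J_b)$, the map lifts to
\[
\calM_{7,n} \dashrightarrow \PP(\mathcal{R}), \qquad (C,p_1,\dots,p_n) \mapsto (b, [\beta_C]).
\]
This lift is generically injective. Namely, by (i) the image of $\beta_C$, viewed as a linear map $J_b^\vee \to J_b$, is $I$; the space $I$ cuts out $C$; and $b$ records the marked points. On the other hand,
\[
\dim \PP(\mathcal{R}) \leq \dim B' + 1 \leq \dim B + 1 = \dim \calM_{7,n}.
\]
Hence $B' = B$, the rank of $\mathcal{R}$ is 2, and the lift is birational. For $n = 13$ we have $B = (\PP^6)^5 \sim (\PP^6)^{13}/\PGL_7$.
\end{proof}

\begin{lemma} \label{L:7 small}
For $1 \leq n \leq 7$, the space $\calM_{7,n}$ is rational.
\end{lemma}
\begin{proof}
Let $A = \CC^5$. View $\Sigma$ as the family of maximal isotropic subspaces of $A \oplus A^\vee$ to which $A$ belongs, and normalize $p_1 = A$. The stabilizer of $p_1$ in $\SO_{10}$ is $P = \GL(A) \ltimes \wedge^2 A$. A general $p \in \Sigma$ meets $A$ in a line $y$. The points $p$ with $p \cap A = y$ form an affine space under $\wedge^2(A/y)$, on which the stabilizer of $y$ in $P$ acts affinely. A neighborhood of $p_1$ consists of the graphs of the skew maps $X\colon A \to A^\vee$, and such a graph meets $A$ in $\ker X$.

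Set $m := 8-n$ and $\Gamma := \Aut(\CC[t]/(t^m))$, a connected solvable group. By \eqref{eq:incidence} and Lemma~\ref{L:incidence}(b), we have $\calM_{7,n} \sim Y/(P \times \Gamma)$, where $Y$ parametrizes tuples
\[
(X(t), p_2,\dots,p_n), \qquad X(t) = X_1 t + \cdots + X_{m-1}t^{m-1}.
\]
If $m > 1$, then in general $X_1$ has rank 4. The kernel of the skew $5 \times 5$ matrix $X(t)/t$ over $\CC[t]/(t^{m-1})$ is then a direct summand $y(t)$ of rank 1. Together with the lines $p_i \cap A$, this defines a morphism to $\PP(A)$ from the scheme $Z$ of length 6 which is the disjoint union of $\Spec \CC[t]/(t^{m-1})$ and $n-1$ points. We obtain a dominant equivariant map $Y \dashrightarrow \Hom(Z, \PP(A))$.

We claim that $\PGL(A)$ acts simply transitively on a dense open subset of $\Hom(Z,\PP(A))$. Up to $\PGL(A)$, a linearly nondegenerate morphism is a hyperplane in $\calO(Z)$ taken up to multiplication by units. As $Z$ is Gorenstein, a general hyperplane is the kernel of a generator of the free $\calO(Z)$-module $\calO(Z)^\vee$. The units permute these generators simply transitively, which proves the claim. Consequently, the stabilizer $H \subset P \times \Gamma$ of a general morphism is an extension of $\Gamma$ by $\GG_m \ltimes \wedge^2 A$, and is connected and solvable.

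The corresponding slice is the product of $n-1$ affine spaces with the space of those $X(t)$ for which $X(t)/t$ kills $y(t)$. Truncating $X(t)$ one coefficient at a time exhibits the slice as an iterated $H$-equivariant affine bundle over a point. We conclude by Lemma~\ref{L:solvable}.
\end{proof}

\section{Tangential projection in genus 8}
\label{sec:8}

Write $\CC^6 = A \oplus B$ with $\dim A = 2$ and $\dim B = 4$, and normalize $p_1 = A$. Then
\[
V = \wedge^2 A \oplus (A \otimes B) \oplus \wedge^2 B,
\]
and the first two summands form the affine tangent space to $\Sigma$ at $p_1$. We use the classical projection from this tangent space, which sends a plane $\Pi$ with $\Pi \cap A = 0$ to its image $x \in Q := \Gr(2,B)$. We also write $x$ for a Pl\"ucker vector of this image. The Pl\"ucker vector of $\Pi$ is congruent to $\mu + x$ modulo $\wedge^2 A$, where $\mu \in A \otimes x$, and $\Pi \mapsto \mu$ identifies the planes over $x$ with $A \otimes x$.

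A general $U$ containing $\wedge^2 A$ is spanned by $\wedge^2 A$, a tensor $\tau \in A \otimes B$ of rank 2, and the graph of a linear map $\varphi\colon \wedge^2 B \to (A \otimes B)/\CC\tau$. Using $\GL(A) \times \GL(B)$, we fix $\tau$. It identifies $A^\vee$ with a plane $T \subset B$, and hence $A \otimes B$ with $\Hom(T,B)$; under this identification $\tau$ is the inclusion. A point $x \in Q \setminus \{T\}$ lifts to $C_U$ if and only if
\begin{equation} \label{eq:zero}
\varphi(x) \in \Hom(T,x) + \CC\tau,
\end{equation}
and the lift is then unique.

An element $u \in \Hom(B,A)$ of the unipotent radical of the stabilizer of $p_1$ translates $\varphi$ by the map
\[
\delta_u\colon b_1 \wedge b_2 \mapsto u(b_1) \otimes b_2 - u(b_2) \otimes b_1.
\]
Let $E$ be the quotient of the space of all $\varphi$ by the space of all $\delta_u$. Condition \eqref{eq:zero} consists of three linear equations on the class $e \in E$ of $\varphi$; when it holds, we call $x$ a \emph{zero} of $e$. The zeros of a general $e$ form an open subset of $C_U$. Hence the scheme of tuples $([e],x_2,\dots,x_n)$, where each $x_i$ is a zero of $e$, has a unique component $Y_n$ dominating $\PP(E)$. The scalars of $\GL(A)$ act by rescaling $\varphi$, so \eqref{eq:incidence} becomes
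\begin{equation} \label{eq:genus 8}
\calM_{8,n} \sim Y_n/H, \qquad H := \text{the stabilizer of $T$ in $\PGL(B)$}.
\end{equation}

We now describe $E$ in coordinates. Choose a complement $S$ of $T$ in $B$, and identify $\Hom(T,S)$ with the space $M$ of $2 \times 2$ matrices. The graph $x(Z)$ of $Z \in M$ has Pl\"ucker coordinates $1$, $Z_{ij}$, $\det Z$. For $\varphi \in \Hom(\wedge^2 B, \Hom(T,B))$, write $\varphi_T(Z)$ and $\varphi_S(Z)$ for the two components of $\varphi(x(Z))$, and set $s(Z) := \varphi_S(Z) - Z\varphi_T(Z)$. The maps $s\colon M \to M$ arising in this way are exactly those of the form
\begin{equation} \label{eq:s}
s(Z) = a + L(Z) + Z\,b(Z) + \det(Z)\,Zc
\end{equation}
with $a,c \in M$ and $L,b \in \End(M)$; note that $\det(Z)a' = Z\adj(Z)a'$ is of the form $Z\,b(Z)$. They form a space of dimension 40. The kernel of $\varphi \mapsto s$ thus has dimension $48 - 40 = 8$, and so consists of the $\delta_u$. The maps $\varphi$ with values in $\CC\tau$ contribute the multiples of $Z$ by linear combinations of Pl\"ucker coordinates. We may therefore identify $E$ with the 34-dimensional space of tuples
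\[
(a,L,b,c) \in M \oplus \End(M)/\CC\id \oplus \Hom(M,\fsl_2) \oplus \fsl_2.
\]
A matrix $Z \neq 0$ is a zero of such a tuple if and only if $s(Z) \in \CC Z$.

\begin{lemma} \label{L:8 rank}
For $n \leq 12$, the map $Y_n \to Q^{n-1}$ is dominant, and its general fiber is a linear subspace of $\PP(E)$ of dimension $36-3n$.
\end{lemma}
\begin{proof}
We first exhibit ten points such that no nonzero $e \in E$ with $a = 0$ vanishes at all of them. Let $Z_1,\dots,Z_4$ be a basis of $M$ consisting of invertible matrices, let $Z_5$ be their sum, and take the points
\[
Z_1,\ 2Z_1,\ 3Z_1; \qquad Z_j,\ 2Z_j \quad (j = 2,3,4); \qquad Z_5.
\]
If $a = 0$, then
\[
s(tZ_j) = tL(Z_j) + t^2 Z_j b(Z_j) + t^3 \det(Z_j) Z_j c.
\]
The first three points force all three coefficients for $j=1$ to lie in $\CC Z_1$. Thus $c$ is scalar, so $c = 0$. The first nine points now force $b(Z_j)$ to be scalar for $j \leq 4$, so $b = 0$. Finally, all of $Z_1,\dots,Z_5$ are eigenvectors of $L$, so $L \in \CC\id$.

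By semicontinuity, the same holds for ten general points. Since $\dim E = 34$, the elements of $E$ vanishing at these points form a space on which $e \mapsto a$ is an isomorphism onto $M$. Choosing representatives linearly, we write these elements as $s(Z) = \sigma(Z)(a)$, where $\sigma\colon M \to \End(M)$ is polynomial and $\sigma(0) = \id$. Where $\sigma(Z)$ is invertible and $Z \neq 0$, the condition that $Z$ be a zero reads
\[
a \wedge \sigma(Z)^{-1}(Z) = 0.
\]
An eleventh general point thus determines $[e]$ uniquely. Moreover, $Z \mapsto \sigma(Z)^{-1}(Z)$ is \'etale at 0, so the induced rational map to $\PP(M)$ is generically smooth. Hence the zero scheme of $e$ is a smooth curve at the eleventh point. By symmetry, this holds at each of the eleven general points.

The incidence scheme is therefore smooth over $\PP(E)$ at the resulting tuple. It follows that $Y_{12}$ is the closure of the graph of the rational map $Q^{11} \dashrightarrow \PP(E)$ just constructed. For $n < 12$, the variety $Y_n$ is dominated by $Y_{12}$ and so dominates $Q^{n-1}$; and $n-1$ general points impose $3(n-1)$ independent conditions because eleven do.
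\end{proof}

\begin{lemma} \label{L:8 large}
For $5 \leq n \leq 12$, the space $\calM_{8,n}$ is rational. Moreover, Theorem~\ref{T:models}(b) holds.
\end{lemma}
\begin{proof}
By \eqref{eq:genus 8} and Lemma~\ref{L:8 rank}, we have $\calM_{8,12} \sim Q^{11}/H \sim Q^{12}/\PGL(B)$. For the first assertion, take the slice $x_2 = S$, $x_3 = x(1)$. Its stabilizer is $\PGL_2$, which acts linearly on $E$ and by conjugation on $M = \CC \oplus \fsl_2$. The slice is generically the projectivization of an equivariant vector bundle over $M^{n-3}$, which in turn is a vector bundle over $\fsl_2^{\oplus 2}$. The action on $\fsl_2^{\oplus 2}$ is generically free with quotient $\Aff^3$, so Lemma~\ref{L:no name} applies.
\end{proof}

\begin{lemma} \label{L:8 small}
For $1 \leq n \leq 4$, the space $\calM_{8,n}$ is rational.
\end{lemma}
\begin{proof}
The group $H$ acts transitively on the invertible classes $[a] \in \PP(M)$, so we may take the slice $a = 1$. Its stabilizer is $H_0 \ltimes \Hom(S,T)$, where $H_0 = \PGL_2 \times \GG_m$. Here $\PGL_2$ acts by conjugation, and $\lambda \in \GG_m$ acts by $s(Z) \mapsto s(\lambda^{-1}Z)$. An element $u \in \Hom(S,T)$ carries $Z$ to $Z' = Z(1+uZ)^{-1}$, and carries $s$ to the map $s'$ given by
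\[
s'(Z') = \det(1+uZ)^{-1}(1-Z'u)\,s(Z).
\]
It therefore subtracts from $L$ the map $Z \mapsto Zu + \tr(uZ) \cdot 1$. If this map is a multiple of $\id$, then $\tr(uZ) = 0$ for all singular $Z$, and so $u = 0$. We may thus take the further slice $L \in W$, where $W$ is an $H_0$-stable complement to these translations in $\End(M)/\CC\id$. The stabilizer is now $H_0$.

As a representation of $\PGL_2$ we have $W \cong \fsl_2^{\oplus 2} \oplus \Sym^4 \CC^2$, and $\lambda$ acts on $W$ as $\lambda^{-1}$. Since binary quartics have invariants of degrees 2 and 3, an element of $H_0$ fixing a general vector has $\lambda = 1$. It then fixes two general elements of $\fsl_2$, so it is trivial.

General points $Z_2,\dots,Z_n$ of the curve are invertible and linearly independent, because the curve spans $\PP(\wedge^2 B)$. By \eqref{eq:s}, the condition that they be zeros prescribes the values $b(Z_i)$ in terms of $L$, $c$, and $Z_i$. Choosing first $c$, then the $Z_i$, and then $b$, we exhibit the slice as a tower over $W$ of rank $3 + 4(n-1) + 3(5-n) \geq 8$. We conclude by Lemma~\ref{L:PGL2}.
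\end{proof}

\section{Projection along lines in genus 9}
\label{sec:9}

An open cell of $\Sigma = \LG(3,6)$ consists of the symmetric $3 \times 3$ matrices $X$, embedded by $(1, X, \adj X, \det X)$. Write
\[
X = \begin{pmatrix} Y & v \\ v^T & s \end{pmatrix}, \qquad q := (Y,v) \in \Aff^5,
\]
where $Y$ is a symmetric $2 \times 2$ matrix. Sort the 14 coordinates as follows:
\begin{align*}
y &:= (1,\ Y_{11},\ Y_{12},\ Y_{22},\ \det Y), \\
w &:= (y,\ v,\ \adj(Y)v) \in \CC^9, \\
z &:= (s,\ sY_{11} - v_1^2,\ sY_{12} - v_1v_2,\ sY_{22} - v_2^2,\ \det X) \in \CC^5.
\end{align*}
Then $w$ depends only on $q$, while $z = s\,y(q) + z_0(q)$ for a polynomial map $z_0$.

A general $U$ is the graph $z = \varphi(w)$ of a linear map $\varphi\colon \CC^9 \to \CC^5$. The point $q$ lifts to $\Sigma \cap \PP(U)$ if and only if
\begin{equation} \label{eq:genus 9}
\varphi(w(q)) - z_0(q) \in \CC\, y(q),
\end{equation}
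and $s$ is then unique. For fixed $q$, this is a system of four affine-linear equations on $\varphi$. Given points $p_i$ of the cell, we write $q_i, w_i, y_i$ for the corresponding values of $q,w,y$.

\begin{lemma} \label{L:9 10}
The map $I_{9,10} \dashrightarrow \Sigma^5 \times (\Aff^5)^5$ given by $(p_1,\dots,p_5,q_6,\dots,q_{10})$ is birational.
\end{lemma}
\begin{proof}
Both sides have dimension 55, so it suffices to show that a general tuple is determined by its image. The difference $\psi$ of two possible maps $\varphi$ kills $w_1,\dots,w_5$ and satisfies $\psi(w_i) = c_i y_i$ for $i \geq 6$, for some scalars $c_i$. The $w_i$ are general points of an irreducible curve spanning $\PP^8$. Hence they satisfy a relation $\sum \lambda_i w_i = 0$ with every $\lambda_i$ nonzero, and the projections $y_6,\dots,y_{10}$ are linearly independent. Applying $\psi$ to the relation shows that every $c_i$ vanishes, and so $\psi = 0$.
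\end{proof}

For eleven points, we compute the rank of \eqref{eq:genus 9} by placing the points on a rational curve.

\begin{lemma} \label{L:octic}
A general morphism $f\colon \PP^1 \to \Sigma$ of degree $8$ has the following properties.
\begin{enumerate}
\item[(a)]
The coordinates $w$ pull back to a basis of $H^0(\calO(8))$. If $F \subset H^0(\calO(8))$ is the span of the coordinates $y$, then $F \cdot H^0(\calO(1)) = H^0(\calO(9))$.
\item[(b)]
The image of $f$ spans a $\PP^8$ which meets $\Sigma$ transversely at a general point of the image.
\end{enumerate}
\end{lemma}
\begin{proof}
The space of morphisms of given degree from $\PP^1$ to $\Sigma$ is irreducible \cite{thomsen}, and both conditions are open. It thus suffices to give an example for each.

For (a), take $X(t) = DX_0D$, where $D$ is the diagonal matrix with entries $t,t^3,1$ and no minor of $X_0$ vanishes. Up to nonzero constants, the coordinates $y$ are $1,t^2,t^4,t^6,t^8$, and so are the coordinates $z$. The other four coordinates are $t,t^3,t^7,t^5$. This morphism has degree 8 and satisfies (a).

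For (b), choose a basis $\tau, v_1v_1^T, \dots, v_5v_5^T$ of the symmetric $3 \times 3$ matrices, with $\tau$ invertible and $v_k \in \CC^3$. Take
\[
X(t) = t\tau + \sum_{k=1}^5 \frac{v_kv_k^T}{t-k}.
\]
The vector $(1,X,\adj X,\det X)$ has simple poles at $t = 1,\dots,5$ and a triple pole at $\infty$. The degree is therefore 8, and the span $U$ has dimension at most 9. The affine tangent space $\widehat{T}$ to $\Sigma$ at $f(\infty) = (0,0,0,1)$ is defined by the vanishing of the seven coordinates $(1,X)$. These are linearly independent functions of $t$, so $U + \widehat{T} = V$. Moreover, $f$ is an immersion at $\infty$ because $X(t)^{-1} = \tau^{-1}t^{-1} + \cdots$. Thus $\dim(U \cap \widehat{T}) \geq 2$, whence $\dim U = 9$, and the intersection is transverse at $f(\infty)$.
\end{proof}

\begin{lemma} \label{L:9 11}
The map $I_{9,11} \dashrightarrow (\Aff^5)^{11}$ given by $(q_1,\dots,q_{11})$ is birationally an $\Aff^1$-bundle. In particular, $I_{9,11}$ is rational.
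\end{lemma}
\begin{proof}
Given $q_1,\dots,q_{11}$, the solutions $\varphi$ of \eqref{eq:genus 9}, if there are any, form an affine space under
\[
\Psi := \{\psi \in \Hom(\CC^9,\CC^5) : \psi(w_i) \in \CC y_i \text{ for all } i\}.
\]
This space always contains the projection $w \mapsto y$. We claim that $\dim \Psi = 1$ at some point of $I_{9,11}$.

Take $f$ as in Lemma~\ref{L:octic}, let $U$ be its span, and set $p_i := f(a_i)$ for general $a_1,\dots,a_{11} \in \CC$. Then $U$ is a graph, the $p_i$ lie in the open cell, and the tuple belongs to $I_{9,11}$ by Lemma~\ref{L:incidence}(a). Set $\rho_i := \prod_{j \neq i}(a_i - a_j)^{-1}$. Up to scaling, the only linear relation among the values at the $a_i$ of the polynomials $h$ of degree at most 9 is
\begin{equation} \label{eq:lagrange}
\sum_{i=1}^{11} \rho_i h(a_i) = 0.
\end{equation}
Suppose that $\psi(w_i) = c_iy_i$ for all $i$. Then for each $h \in F$, the numbers $c_ih(a_i)$ are the values of a polynomial of degree at most 8. By \eqref{eq:lagrange}, we get $\sum_i \rho_i c_i h(a_i)\ell(a_i) = 0$ whenever $\deg \ell \leq 1$. By Lemma~\ref{L:octic}(a), the products $h\ell$ span all polynomials of degree at most 9. Hence the $c_i$ are all equal. Since the $w_i$ span $\CC^9$, the map $\psi$ is a multiple of the projection, as claimed.

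By semicontinuity, $\dim \Psi = 1$ at a general point of $I_{9,11}$. Since $\dim I_{9,11} = 56$, the map to $(\Aff^5)^{11}$ is dominant, and its generic fiber is the affine line of solutions of \eqref{eq:genus 9}.
\end{proof}

\begin{lemma} \label{L:9 large}
The space $\calM_{9,n}$ is rational for $5 \leq n \leq 10$, and $\calM_{9,11} \times \Aff^{21}$ is rational.
\end{lemma}
\begin{proof}
The group $G$ acts transitively on pairs of transverse Lagrangians. The stabilizer is $\GL_3/\{\pm 1\}$, which acts on the open cell by $X \mapsto \gamma X \gamma^T$. Moving a third point to $X = 1$ leaves the group $\SO_3 \cong \PGL_2$, which acts generically freely on the space $W$ of pairs of symmetric matrices. Thus $G$ acts generically freely on $\Sigma^5$, and $\Sigma^5/G \sim W/\PGL_2$.

The generic $G$-torsor $\Sigma^5 \dashrightarrow \Sigma^5/G$ reduces to $\GL_3/\{\pm 1\}$, which is isomorphic to $\GL_3$ via $\gamma \mapsto \gamma/\det \gamma$. By Hilbert's Theorem 90, it has a rational section. After translating by a general element of $G$, we may assume that this section meets any prescribed dense open subset of $\Sigma^5$. For $n \geq 5$, the map $I_{9,n} \to \Sigma^5$ is dominant, and by \eqref{eq:incidence} the part of $I_{9,n}$ lying over the generic point of the section is birational to $\calM_{9,n}$. In particular, $I_{9,11} \sim \calM_{9,11} \times G$. Since $G$ is rational of dimension 21, the second assertion follows from Lemma~\ref{L:9 11}.

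For $5 \leq n \leq 10$, Lemmas~\ref{L:incidence}(b) and~\ref{L:9 10} show that $I_{9,n}$ is birational over $\Sigma^5$ to $\Sigma^5 \times \Aff^{15+n}$. Restricting to a general translate of the section gives $\calM_{9,n} \sim W/\PGL_2 \times \Aff^{15+n}$, which is rational by Lemma~\ref{L:PGL2}.
\end{proof}

\begin{lemma} \label{L:9 small}
For $1 \leq n \leq 4$, the space $\calM_{9,n}$ is rational.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:incidence}(b), we must consider $(J_m \times \Sigma^{n-1})/G$ with $m = 10-n$. Place $p_1$ at $X = 0$. Its stabilizer acts by $X \mapsto \gamma X(1+uX)^{-1}\gamma^T$, with $\gamma \in \GL_3$ and $u$ symmetric. Using $\gamma$, move the tangent direction of the jet to the identity matrix. The jet then has a unique parametrization
\[
X(t) = t \cdot 1 + X_2t^2 + \cdots + X_{m-1}t^{m-1}
\]
in which the $X_k$ are traceless. The element $u$ subtracts its traceless part from $X_2$, so we may take the slice $X_2 = 0$. Its stabilizer is $\SO_3 \times R$, where $R$ is the group of maps $X \mapsto aX(1+bX)^{-1}$ with $a \in \CC^\times$ and $b \in \CC$. After reparametrizing, one finds that $R$ acts by
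\[
(X_3, X_4) \mapsto \bigl(a^{-2}X_3,\ a^{-3}(X_4 + bX_3)\bigr).
\]

The pairs $(X_3,X_4)$ thus form a representation $W$ of $\SO_3 \times R$. We check that it is generically free. Suppose that $(\gamma,a,b)$ fixes a general pair. The invariants $\tr X_3^2$ and $\tr X_3^3$ force $a^2 = 1$, so $\gamma$ is diagonal in an orthonormal eigenbasis of $X_3$. In this basis, the diagonal part of $X_4$ is not proportional to $X_3$, so $a = 1$ and $b = 0$. The off-diagonal entries of $X_4$ now force $\gamma = 1$.

The points $p_2,\dots,p_n$ vary in the affine space of Lagrangians transverse to $p_1$, on which the stabilizer of $p_1$ acts affinely. Together with $X_5,\dots,X_{m-1}$, they make the slice a tower over $W$ of rank $5(m-5) + 6(n-1) \geq 8$. We conclude by Lemma~\ref{L:PGL2}.
\end{proof}

\section{The cases of genus 5 and 6}
\label{sec:56}

In genus 5 we first use nodal plane sextics, as in \cite{cf}, letting two of the marked points select the plane model.

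\begin{lemma} \label{L:5 13}
The space $\calM_{5,13}$ is rational.
\end{lemma}
\begin{proof}
Let $\Delta$ be a general unordered set of five points in $\PP^2$. The sextics singular along $\Delta$ correspond to the system $|{-2K}| \cong \PP^{12}$ on a quartic del Pezzo surface. A general member $C$ is a smooth nonhyperelliptic curve of genus 5. It meets the strict transform of the conic through $\Delta$ in two points $p_1,p_2$, and by adjunction its map to $\PP^2$ is given by $|\omega_C(-p_1-p_2)|$.

Let $Y$ be the irreducible variety of tuples $(\Delta,p_1,C,p_3,\dots,p_{13})$ with $p_3,\dots,p_{13} \in C$. It has dimension $10+1+11+11 = 33$. Since the pointed curve determines the plane model, $Y/\PGL_3 \dashrightarrow \calM_{5,13}$ is generically injective. Both sides have dimension 25, so this map is birational.

For fixed $(\Delta,p_1)$, the curve $C$ moves in a $\PP^{11}$, and eleven general points of $\PP^2$ lie on a unique member. We may thus forget $C$, and use $p_3,\dots,p_6$ as a projective frame. What remains is the choice of $p_7,\dots,p_{13}$, of $p_1$, of a conic through $p_1$, and of $\Delta \in |5p_1|$ on this conic. Each step is a Zariski-locally trivial projective bundle.
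\end{proof}

For 14 points we use the following facts about a smooth complete intersection $X \subset \PP^{13}$ of two quadrics over a field $K$ of characteristic 0. The variety $F_4(X)$ of 4-planes on $X$ is smooth and geometrically connected of dimension 15 \cite[\S 2.1]{js}. By a theorem of Ji--Suzuki \cite[Theorem~1.1]{js}, it is $K$-rational if $X$ contains a 5-plane defined over $K$.

\begin{lemma} \label{L:5 14}
The space $\calM_{5,14}$ is unirational.
\end{lemma}
\begin{proof}
For $\lambda \in \CC^{14}$ with distinct entries, set $\rho_i := \prod_{j \neq i}(\lambda_i - \lambda_j)^{-1}$. Let $X_\lambda \subset \PP^{13}$ be the smooth complete intersection
\[
\sum_{i=1}^{14} \rho_i t_i^2 = \sum_{i=1}^{14} \rho_i\lambda_i t_i^2 = 0.
\]
It contains the 5-plane of vectors $(h(\lambda_i))_i$ with $\deg h \leq 5$, which is defined over $\CC(\lambda)$. Hence the total space $\calF$ of the family $F_4(X_\lambda)$ is irreducible and rational.

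Represent a point of $\calF$ by a $5 \times 14$ matrix with columns $x_1,\dots,x_{14} \in \CC^5$, so that
\begin{equation} \label{eq:two relations}
\sum_i \rho_i x_ix_i^T = \sum_i \rho_i\lambda_i x_ix_i^T = 0.
\end{equation}
The $x_i$ then lie on at least three independent quadrics. Let $\calF^\circ$ be the open subset on which they define distinct points of $\PP^4$, there are exactly three such quadrics, and these meet transversely. We obtain a morphism $\calF^\circ \to \calM_{5,14}$.

It remains to see that a general pointed curve is in the image. Lift its canonically embedded marked points to vectors $x_i \in \CC^5$. Since $h^0(\omega_C^2) = 12$, the tensors $x_ix_i^T$ span a space of dimension 12, and any 12 of them are independent. Their relations therefore form a plane in $\CC^{14}$ none of whose Pl\"ucker coordinates vanishes. This plane has a basis $(r_i)$, $(r_i\lambda_i)$ with the $r_i$ nonzero and the $\lambda_i$ distinct. After rescaling the $x_i$, we obtain \eqref{eq:two relations}.
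\end{proof}

\begin{lemma} \label{L:6}
For $1 \leq n \leq 15$, the space $\calM_{6,n}$ is rational.
\end{lemma}
\begin{proof}
Let $X$ be the quintic del Pezzo surface, with its action of $S_5$. Then $\calM_6 \sim |{-2K_X}|/S_5$, and $|{-2K_X}| \cong \PP^{15}$ \cite{sb}. Up to 15 general points on a general member impose independent conditions on this system. By Lemma~\ref{L:no name}, it follows that $\calM_{6,n} \sim X^n/S_5 \times \PP^{15-n}$. The surface $X/S_5$ is unirational, hence rational. The generic fiber of $X^n/S_5 \to X/S_5$ is a power of a quintic del Pezzo surface over $\CC(X/S_5)$, and such a surface is rational over its field of definition by the theorem of Enriques and Swinnerton-Dyer \cite{sd}.
\end{proof}

\section{Towards the remaining cases}

We have not decided whether $\calM_{8,13}$ and $\calM_{9,12}$ are unirational. In both cases our linear systems become overdetermined. For $\calM_{8,13}$, condition \eqref{eq:zero} gives 36 equations on $\PP(E) \cong \PP^{33}$. For $\calM_{9,12}$, condition \eqref{eq:genus 9} gives 48 equations in 44 effective unknowns. The projected points are then in special position, and one would need to parametrize the resulting degeneracy loci. We also do not know whether $\calM_{5,14}$ and $\calM_{9,11}$ are rational.

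Finally, all of our arguments in genera 7, 8, and 9 use a marked point to reduce the group. They do not decide the rationality of the unpointed spaces.

\appendix

\section{Rationality of quotients}
\label{sec:quotients}

In this appendix, $H$ is a linear algebraic group acting on irreducible complex varieties. The methods are standard; see \cite{cts} for a survey.

If $Y \dashrightarrow H/H'$ is an equivariant rational map with irreducible fiber $Y'$ over the base point, then $Y/H \sim Y'/H'$. We call $Y'$ a \emph{slice} with \emph{stabilizer} $H'$.

\begin{defn}
A \emph{tower} over $Y_0$ is a sequence of equivariant rational maps $Y = Y_k \dashrightarrow \cdots \dashrightarrow Y_0$, each of which is birationally an equivariant affine bundle over a dense invariant open subset of its target. Its \emph{rank} is $\dim Y - \dim Y_0$.
\end{defn}

The following is the ``no-name lemma.''

\begin{lemma} \label{L:no name}
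Suppose that $H$ acts generically freely on $Y_0$. If $Y$ is a tower over $Y_0$ of rank $r$, or the projectivization of an equivariant vector bundle of rank $r+1$, then $Y/H \sim Y_0/H \times \Aff^r$.
\end{lemma}
\begin{proof}
The generic fiber of $Y_0 \dashrightarrow Y_0/H$ is an $H$-torsor over $K := \CC(Y_0)^H$. By descent, an equivariant vector bundle on this torsor comes from a vector space over $K$. Likewise, an equivariant affine bundle comes from a torsor under a vector space over $K$, which is trivial. For a tower, apply this at each step.
\end{proof}

\begin{lemma} \label{L:PGL2}
Let $H = \PGL_2 \times R$, where $R$ is trivial, $\GG_m$, or the affine group of the line. Let $Y$ be a tower of rank $r \geq 8$ over a generically free representation $W$ of $H$. Then $Y/H$ is rational.
\end{lemma}
\begin{proof}
The group $R$ has a representation $W_R$ of dimension at most 2 with a dense free orbit; for the affine group, take $(x,y) \mapsto (ax, y+bx)$. The group $\PGL_2 \cong \SO_3$ acts generically freely on $\fsl_2^{\oplus 2}$, with quotient $\Aff^3$ given by the Gram matrix. Thus $W' := \fsl_2^{\oplus 2} \oplus W_R$ is a generically free representation of dimension $r' \leq 8$, and $W'/H$ is rational. By Lemma~\ref{L:no name},
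\[
Y/H \sim W/H \times \Aff^r \sim (W \oplus W')/H \times \Aff^{r-r'} \sim W'/H \times \Aff^{\dim W + r - r'}. \qedhere
\]
\end{proof}

\begin{lemma} \label{L:solvable}
Suppose that $H$ is connected and solvable. Let $Y_k \to \cdots \to Y_0$ be a sequence of equivariant affine bundles in which $Y_0$ is a point. Then $Y_k/H$ is rational.
\end{lemma}
\begin{proof}
We use Miyata's lemma \cite{miyata}: if a group $H$ acts on a polynomial ring $K[f]$ and preserves the field $K$, then $K(f)^H$ is purely transcendental over $K^H$ (possibly of degree 0).

Each $Y_i$ is affine. Set $K := \CC(Y_{i-1})$, and let $F \subset \CC[Y_i]$ be the space of functions of degree at most 1 on the fibers over $Y_{i-1}$. It is a union of finite-dimensional representations of $H$, and $KF$ is the space of all affine functions on the generic fiber. If $N$ is a proper $H$-stable $K$-subspace of $KF$, then by the Lie--Kolchin theorem the image of $F$ in $KF/N$ contains an eigenvector of $H$. We may therefore choose affine coordinates $f_1,\dots,f_r$ on the generic fiber such that each space $K + Kf_1 + \cdots + Kf_j$ is $H$-stable. Applying Miyata's lemma $r$ times, we find that $\CC(Y_i)^H$ is purely transcendental over $\CC(Y_{i-1})^H$.
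\end{proof}

\end{document}
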